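\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{mainthm}{Theorem}\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\F}{\mathbb F}\newcommand{\MM}{\mathbb M}
\newcommand{\cL}{\mathcal L}\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}\newcommand{\cP}{\mathcal P}
\newcommand{\sm}{\setminus}\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Emb}{Emb}\DeclareMathOperator{\dax}{dax}\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\PD}{PD}\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Wh}{Wh}\DeclareMathOperator{\Ext}{Ext}

\title[The Dax invariant and Whitehead torsion]{On homotopy invariance for spaces of embedded arcs and circles: the Dax invariant and Whitehead torsion}
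\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how $\pi_{d-3}$ of the space of embedded arcs or circles in an oriented $d$-manifold, $d\geq4$, changes under a homotopy equivalence. The Dax homomorphism, and the kernel of the map to immersions, are homotopy invariants for every fundamental group. This answers a question of Kosanovi\'c. For circles the group itself is a simple homotopy invariant but not a homotopy invariant: it distinguishes h-cobordant manifolds in every odd dimension $d\geq5$. It also distinguishes two homotopy equivalent closed nonorientable 4-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

In a manifold of dimension $d\geq4$, the space of embedded arcs or circles has the same homotopy groups as the corresponding mapping space in degrees below $d-3$. These groups therefore see only the homotopy type of the manifold. Degree $d-3$ is the first in which double points matter. Building on \cite{Dax,Gabai,KT}, Kosanovi\'c \cite{K} described this group as an extension whose kernel is given by generators and geometrically defined relations.

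She asked whether the relations and the extension depend only on the homotopy type, and expected some pair of homotopy equivalent 4-manifolds to give different extensions \cite[\S2.5]{K}. The general invariance results we know of concern homeomorphisms: see Arone--Szymik \cite{AS}, Cha \cite{Cha}, and the work of Lin--Xie--Zhang described in \cite{Cha}. Here we treat homotopy equivalences.

Manifolds are smooth, compact, connected and of dimension $d\geq4$. Unless stated otherwise they are oriented, and a homotopy equivalence is an orientation-preserving equivalence of pairs (manifold, boundary). We use it to identify homotopy groups. We write $\pi$ for the fundamental group and $Z(g)$ for a centralizer, and let $\pi$ act on $\Z[\pi\sm1]$ by conjugation.

\subsection{Arcs}
For a neat arc $u$ in $X$ there is an extension \cite{KT}, \cite[\S1.1]{K}
\begin{equation}\label{eq:arcs}
\Z[\pi\sm1]\big/\dax_u(\pi_{d-1}X)\rightarrowtail\pi_{d-3}(\Emb_\partial(D^1,X),u)\twoheadrightarrow\pi_{d-2}X .
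\end{equation}
The homomorphism $\dax_u$ counts double points in a family of arcs sweeping out a $(d-1)$-sphere. The formulae of \cite{K} describe how it varies with $u$ and under the action of $\pi$.

\begin{mainthm}\label{thm:A}
Let $f\colon X\to X'$ be a homotopy equivalence, and let $u'$ be a neat arc homotopic to $f\circ u$ rel endpoints.
\begin{enumerate}
\item[(I)] We have $\dax_{u'}\circ f_*=f_*\circ\dax_u$.
\item[(II)] The extensions \eqref{eq:arcs} for $u$ and $u'$ are isomorphic over every finitely generated subgroup of $\pi_{d-2}X$. They are isomorphic if $H_{d-2}(\wt X)$ is free abelian, or if $f$ is simple.
\end{enumerate}
\end{mainthm}

The freeness hypothesis holds whenever $\pi$ is semistable at infinity (Remark~\ref{rem:free}). We know of no manifold for which it fails.

The boundary has to be counted as part of the homotopy type. Indeed, attaching a 2-handle to $S^1\times D^3$ along a nullhomotopic knot always gives $S^1\vee S^2$, whereas $\dax$ of a Hopf composite is the reduced equivariant self-intersection of the 2-sphere \cite[\S2.2]{K}, which depends on the knot.

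\subsection{Circles}
Fix $s\colon S^1\hookrightarrow N$, and write $s$ also for its class in $\pi$. Let $\cE\subset\cL$ be the components of $s$ in $\Emb(S^1,N)$ and in the free loop space. For the moment allow $N$ to have an orientation character $w$, and put
\[
A_s=\Z\pi\big/\big\langle\,1,\ \ g-(-1)^{d-1}w(g)\,g^{-1}s^{-1}\,\big\rangle .
\]
The action $g\mapsto w(z)zgz^{-1}$ of $z\in Z(s)$ turns $A_s$ into a local system $\cA$ on $\cL$. Counting double points in $(d-2)$-parameter families defines the \emph{Dax class} $\kappa\in H^{d-2}(\cL;\cA)$. It is the first $k$-invariant of $\cE\to\cL$ (Section~\ref{sec:class}), and so it determines the extension
\begin{equation}\label{eq:circles}
A_s\big/\kappa(\pi_{d-2}\cL)\rightarrowtail\pi_{d-3}\cE\twoheadrightarrow\pi_{d-3}\cL .
\end{equation}
For oriented $N$ the kernel is the group $\Z[\pi\sm1]/rel_s$ of \cite[\S1.2]{K}.

To state the result we need the reduced Dennis trace, recalled in Section~\ref{sec:trace}:
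\[
\theta\colon\Wh(\pi)\to H_1(\pi;\Z[\pi\sm1])=\textstyle\bigoplus_{[g]\neq1}Z(g)^{ab}.
\]
For closed $N$, Poincar\'e duality gives a class $\PD\theta(\tau)\in H^{d-1}(N;\Z[\pi\sm1])$. We can pull it back along $\ev\colon\cL\times S^1\to N$, project the coefficients to $\cA$, and integrate over $S^1$.

\begin{mainthm}\label{thm:B}
Let $f\colon N\to N'$ be a homotopy equivalence with Whitehead torsion $\tau$, and let $s'\simeq f\circ s$.
\begin{enumerate}
\item[(I)] If $N$ is closed, then $f^*\kappa'-\kappa=\pm\int_{S^1}\ev^*\PD\theta(\tau)$.
\item[(II)] For all $N$ and $f$ we have $f_*(rel_s)=rel_{s'}$.
\item[(III)] Suppose that $f$ is simple, or that $N$ is closed of even dimension with $\pi$ finite or abelian. Then $\cE$ and $\cE'$ have equivalent Postnikov $(d-3)$-types, and the extensions \eqref{eq:circles} are isomorphic.
\end{enumerate}
\end{mainthm}

Some hypothesis in (III) is necessary, even for the abstract group.

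\begin{mainthm}\label{thm:C}
\begin{enumerate}
\item[(I)] Let $N_q$ be the double of the twisted $I$-bundle over the lens space $L(14,q)$. The closed nonorientable 4-manifolds $N_1$ and $N_3$ are homotopy equivalent. For any knots whose homotopy classes have order $14$,
\begin{align*}
\pi_1\Emb(S^1,N_1)&\cong\Z/14\oplus(\Z/2)^5\oplus\Z^\infty,\\
\pi_1\Emb(S^1,N_3)&\cong\Z/28\oplus(\Z/2)^4\oplus\Z^\infty .
\end{align*}
\item[(II)] For every odd $d\geq5$ there are h-cobordant closed oriented $d$-manifolds $N,N'$ with finite cyclic fundamental group, and corresponding knots $s,s'$, with $\pi_{d-3}\cE\not\cong\pi_{d-3}\cE'$. Moreover, $\Emb(S^1,N)$ and $\Emb(S^1,N')$ are not weakly equivalent.
\end{enumerate}
\end{mainthm}

Theorem~\ref{thm:B}(I) is modelled on the transformation formula for the loop coproduct, found by Naef \cite{Naef} and proved by Naef--Safronov \cite{NS} and, in a variant, by Kenigsberg--Porcelli \cite{KP}. See \cite{Sumoto} for the cobracket, and \cite{LS} for the use of lens spaces to distinguish configuration spaces. We need a version that respects the exchange of the two sheets at a double point, and we prove it directly.

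The formula alone suggests that the relations could change. That they never do is an algebraic vanishing theorem for the Dennis trace, valid for all groups (Theorem~\ref{thm:van}). Its proof adapts to $K_1$ the Frobenius congruences used for the Bass conjecture \cite{Linnell,BH}.

\subsection*{Outline}
Section~\ref{sec:app} deduces Theorem~\ref{thm:C} from Theorem~\ref{thm:B} and lists what remains open. Section~\ref{sec:dax} constructs $\kappa$ and proves Theorem~\ref{thm:B}(I). Section~\ref{sec:alg} contains the algebra, and Section~\ref{sec:end} completes the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Applications}\label{sec:app}

\subsection{An example in dimension four}
This example is a direct computation of $\kappa$.

\begin{proof}[Proof of Theorem~\ref{thm:C}(I)]
The manifold $N_q$ is the sphere bundle of the sum of the trivial and the nontrivial line bundle over $L_q=L(14,q)$. Since $3\equiv-5^2\pmod{14}$, we have $L_1\simeq L_3$ and hence $N_1\simeq N_3$.

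Put $\zeta^\lambda=e^{2\pi i\lambda/14}$. The universal cover of $N_q$ is $S^3\times\mathbb R$. The group $\pi=\Z\rtimes\Z/14$ is generated by the unit translation of $\mathbb R$ and by
\[
t(x_1,x_2,h)=(\zeta x_1,\zeta^qx_2,-h).
\]
Up to conjugacy and the diffeomorphism $h\mapsto h+\frac12$, an element of order 14 is $s=t^a$ with $a$ prime to 14.

We have $Z(s)=\langle t\rangle$ and $\pi_2N_q=0$. So $\pi_1\cL=\Z/14$, and $\pi_2\cL$ is cyclic and comes from families in $L_q$. Applying the relation of $A_s$ twice gives $g=-sgs^{-1}$, so $\cA$ is constant. The orbits of $g\mapsto g^{-1}s^{-1}$ have length two inside $\langle t\rangle$ and length four outside it. Hence $A_s=(\Z/2)^6\oplus\Z^\infty$, where the first summand has basis $t^2,t^4,\dots,t^{12}$. Let $\Sigma$ be the sum of this basis. The subgroup $R=\kappa(\pi_2\cL)$ is cyclic and lies in $(\Z/2)^6$.

Choose coprime positive integers $a_1\equiv a$ and $a_2\equiv qa\pmod{14}$. The paths
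\[
\wt\gamma_x(\lambda)=\Big(\zeta^{a_1\lambda}x_1,\ \zeta^{a_2\lambda}x_2,\ \tfrac1{10}\operatorname{Re}\big(e^{\pi i\lambda}(x_1^7+x_2^7)\big)\Big),\qquad x\in S^3,
\]
define a map $\gamma\colon L_q\to\cL$ that is an isomorphism on $\pi_1$.

A double point is a solution of $\wt\gamma_x(\lambda)=t^{-j}\wt\gamma_x(\lambda+\delta)$ with $0<\delta<1$. As $a_1,a_2$ are coprime, $x$ must lie on one of the two core circles. On $x_2=0$ we get $\delta=j/a_1$ with $0<j<a_1$. Exchanging the sheets replaces $j$ by $a_1-j$, so we may take $j$ even. The last coordinate then has exactly one solution $\lambda\bmod1$. The solutions are transverse: the normal coordinate $x_2$ is multiplied by $1-\zeta^{a_2\delta-qj}\neq0$, and the equations for $\delta$ and $\lambda$ have simple zeros.

The other core is treated in the same way. Both cores generate $H_1(L_q;\Z/2)$, so $\gamma^*\kappa\in H^2(L_q;A_s)=A_s/14$ equals
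\[
e(a_1,a_2)=\sum_{0<j<a_1,\ j\text{ even}}t^{-j}\ +\sum_{0<j<a_2,\ j\text{ even}}t^{-j/q}.
\]
Modulo $R$, this is the class of the central extension \eqref{eq:circles}, which does not depend on $a_1,a_2$. Replacing $a_2$ by $a_2+14a_1$ adds $\Sigma$. Therefore $R=\langle\Sigma\rangle$, and the kernel of \eqref{eq:circles} is $(\Z/2)^5\oplus\Z^\infty$.

Modulo $\Sigma$ we may now reduce $a_1,a_2$ to lie between $0$ and $14$. For $q=1$ the two sums cancel. For $q=3$ they consist of $(a_1-1)/2$ and $(a_2-1)/2$ distinct basis elements. Their total could be $0$ or $\Sigma$ only if $a_1=a_2$ or $a_1+a_2=14$, which would force $q\equiv\pm1$. Thus the extension splits for $q=1$ and has a nonzero class in $(\Z/2)^5$ for $q=3$. This gives the stated groups.
\end{proof}

\subsection{Examples in odd dimensions}
\begin{proof}[Proof of Theorem~\ref{thm:C}(II)]
Let $m=3k$ be a large power of $3$. Let $N_0$ be the complement in $S^1\times S^{d-1}$ of a tubular neighbourhood of a connected closed 3-strand braid. Obtain $N$ by gluing $N_0$ to the complement of a tubular neighbourhood of a core circle in a $d$-dimensional lens space with group $\Z/k$. Then $\pi=\langle t\mid t^m\rangle$.

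The cover $\wt N$ is the result of surgery on three parallel circles in $S^1\times S^{d-1}$. It therefore belongs to a finite list independent of $k$. So there is a bound $b$, independent of $k$ and $s$, on the total number of generators of $\pi_{d-2}\cL$ and $\pi_{d-3}\cL$.

\emph{The invariant.} Write $T=\pi_{d-3}\cL$, and let $\bar A$ be the kernel of \eqref{eq:circles} tensored with $\F_3$. The extension has a connecting map $\partial_s\colon T[3]\to\bar A$, and
\begin{equation}\label{eq:rank}
\dim(\pi_{d-3}\cE\otimes\F_3)=\dim(T\otimes\F_3)+\dim\bar A-\operatorname{rank}\partial_s .
\end{equation}
Up to sign, $\partial_s(c)$ is the pullback of $\kappa$ along an extension of $c$ to $S^{d-3}\cup_3e^{d-2}$. The torsion class $\int\ev^*\PD(t)\in H^{d-2}(\cL;\Z)$ defines $\chi\colon T[3]\to\F_3$ in the same way.

Suppose $f\colon N\to N'$ has $\theta(\tau)=\vartheta\otimes t$. By Theorem~\ref{thm:B}, the groups $T$ and $\bar A$ are unchanged and $\partial_s'=\partial_s\pm\vartheta\chi$. Consequently,
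\begin{equation}\label{eq:ker}
\vartheta\notin\operatorname{im}\partial_s\quad\Longrightarrow\quad\ker\partial_s'=\ker\partial_s\cap\ker\chi .
\end{equation}

\emph{A class with $\partial_t(c)=0$ and $\chi(c)\neq0$.} The manifold $N_0$ fibres over $S^1$. The fibre $V$ is $S^{d-1}$ minus three balls, which the monodromy permutes cyclically. The space $\mathcal S$ of smooth sections is $(d-4)$-connected, and $\pi_{d-3}\mathcal S=\Z/3$ is the group of coinvariants of $\pi_{d-2}V=\Z^3/(1,1,1)$. By the Wang sequence, sweeping over $S^1$ gives an isomorphism $H_{d-3}\mathcal S\to H_{d-2}N_0$.

The restriction of $\PD(t)$ generates
\[
H_1(N_0,\partial N_0)\cong H^{d-1}(N_0)=\Ext(H_{d-2}N_0,\Z).
\]
So a generator $c$ of $\pi_{d-3}\mathcal S$ has $\chi(c)\neq0$. Sections are embeddings, so $\partial_t(c)=0$.

\emph{Choosing the torsion.} For $a$ prime to $6$, the element $u_a=(1+t^a)/(1+t)$ is a unit of $\Z\pi$. Its inverse is $u_{a'}(t^a)$, where $a'$ is odd and $aa'\equiv1\pmod m$. Its class in $\Wh(\pi)$ is self-conjugate. By the realization and duality theorems \cite{Milnor}, the square of any product of such units is the torsion of the equivalence $N\to N'$ given by some h-cobordism.

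The trace of a unit is its logarithmic derivative. So modulo $3$ we can realize any $\vartheta$ in the span $\Theta\subset\F_3[\pi]/\F_3$ of
\[
\vartheta_a=\frac{at^a}{1+t^a}-\frac t{1+t},\qquad 5\leq a\leq\sqrt m,\quad\gcd(a,6)=1 .
\]
These elements are independent. Indeed, clearing denominators in a relation gives a polynomial of degree less than $m$, so the relation holds in $\F_3(t)$. There the term with the largest $a$ is the only one with a pole at a primitive $2a$-th root of unity.

If $s$ generates $\pi$, then $\Theta$ injects into $A_s\otimes\F_3$. To see this, note that elements $\sum c_gg$ of $\Theta$ satisfy $c_{g^{-1}}=-c_g$. Vanishing in $A_s\otimes\F_3$ gives $c_g=c_{sg}$ for $g\neq1,s^{-1}$. Thus all $c_g$ are equal to $c_s=c_{s^{-1}}=-c_s$, and so vanish.

Hence, for each generator $s$, at most $3^b$ elements of $\Theta$ land in $\operatorname{im}\partial_s$. For large $m$ we have $|\Theta|>m3^b$, so some $\vartheta$ avoids all these images. By \eqref{eq:ker}, the dimension \eqref{eq:rank} for the resulting $N'$ is at most that for $N$ at every generator $s$, and is strictly smaller at $s=t$.

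Finally, $\pi_1\cE=\pi_1\cL$ is an extension of $\pi$ by the $s$-coinvariants of $\pi_2N=\ker(\Z^3\to\Z)$, on which $t$ acts by cyclic permutation. It is finite exactly when $s$ generates $\pi$. So the sum of \eqref{eq:rank} over the components with finite fundamental group distinguishes the two embedding spaces.
\end{proof}

\subsection{Open problems}
Two cases are not settled here. We have not removed the freeness hypothesis from Theorem~\ref{thm:A}(II); what remains is a possible class in $\Ext(H_{d-2}\wt X,\Z[\pi\sm1])$. We also do not know whether the extension \eqref{eq:circles} is a homotopy invariant of all oriented manifolds of even dimension, in particular of all oriented 4-manifolds.

\section{The Dax class}\label{sec:dax}

\subsection{Definition}\label{sec:class}
In this subsection $N$ need not be orientable. If it has boundary, we work in the interior. We express the Dax count through the Thom class of the diagonal, as is done for arcs in \cite{Cha}.

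Let $\cP$ be the local system on $N\times N$ whose fibre at $(x,y)$ is the free abelian group on homotopy classes of paths from $x$ to $y$, tensored with the orientation line at $x$. The swap acts on $\cP$ by $(-1)^d$ times reversal of paths. Let $\bar\cP$ be the restriction of $\cP$ to the diagonal, modulo constant paths. For oriented $N$ this is $\Z[\pi\sm1]$.

Restriction gives a cochain map
\[
\rho\colon C^*_{\Z/2}(N\times N;\cP)\to C^*(N;\bar\cP)
\]
from Borel cochains to ordinary cochains. Let $\mathbb H^*(N)$ be the cohomology of its mapping fibre, and let $\delta\colon H^{d-1}(N;\bar\cP)\to\mathbb H^d(N)$ be the connecting map.

The map $\rho$ kills those cochains that are supported in a tubular neighbourhood of the diagonal and take values in multiples of the short paths. In degree $d$ these have cohomology $\Z$, generated by the equivariant Thom class. So the Thom class defines an element $\mathbf U\in\mathbb H^d(N)$.

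Let $\MM$ be the M\"obius band obtained from the strip $\{\lambda\leq\mu\leq\lambda+1\}$ by dividing out the glide reflection $(\lambda,\mu)\mapsto(\mu,\lambda+1)$. Evaluation at $\lambda$ and $\mu$ maps $\cL\times\MM$ to the Borel construction of $N\times N$. On the boundary circle $\lambda=\mu$ it is $\ev$ followed by the diagonal.

Lift $\gamma\in\cL$ so that $\wt\gamma(\lambda+1)=s\wt\gamma(\lambda)$. A path from $\gamma(\lambda)$ to $\gamma(\mu)$ lifts to a path from $\wt\gamma(\lambda)$ to $g\wt\gamma(\mu)$, and we call $g$ its label. The glide reflection reverses the orientation of the strip and changes $g$ into $(-1)^dw(g)g^{-1}s^{-1}$. So labels map the pullback of $\cP$ to $\cA\otimes\mathrm{or}_\MM$, and on the boundary this map factors through $\bar\cP$. Integration over $(\MM,\partial\MM)$ now gives a homomorphism
\[
I\colon\mathbb H^d(N)\to H^{d-2}(\cL;\cA),\qquad I\circ\delta=\pm\int_{S^1}\ev^*.
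\]
Both $\mathbb H^d$ and $I$ are natural for homotopy equivalences. We define $\kappa=I(\mathbf U)$.

The pullback of the Thom class is supported on the set of coincidences $\gamma(\lambda)=\gamma(\mu)$. The label of the constant path is locally constant on this set, and the labels $1$ and $s^{-1}$ vanish in $A_s$. The remaining support misses $\cL\times\partial\MM$ and all injective loops. Thus $\kappa$ comes from a relative class in $H^{d-2}(\cL,\cE;\cA)$, whose value on a generic family is the signed sum of the labels of its double points.

The pair $(\cL,\cE)$ is $(d-3)$-connected, and Dax's theorem says that this count is an isomorphism $\pi_{d-2}(\cL,\cE)\cong A_s$. This is the degree zero case of his bordism description \cite[Thm.~A]{Dax}; see \cite[\S\S3--4]{K} for the oriented case.

Let $\mathcal F\to\cL$ be the twisted principal $K(A_s,d-3)$-fibration classified by $\kappa$. The relative class lifts $\cE$ to $\mathcal F$, and the lift is an isomorphism on $\pi_i$ of the homotopy fibres over $\cL$ for $i\leq d-3$. So $\cE$ and $\mathcal F$ have the same $(d-3)$-type. In particular, $\kappa$ determines \eqref{eq:circles}.

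\subsection{The Dennis trace}\label{sec:trace}
Let $\Omega$ be a free $\pi$-set with finitely many orbits. Fix $g\neq1$ and put $Z=Z(g)$. Consider $Z$-equivariant operators $T$ on $\Z[\Omega]$ whose nonzero entries $T(y,x)$ lie in finitely many $\pi$-orbits of $\Omega^2$. For these,
\[
\Tr_g(T)=\sum_{x\in Z\backslash\Omega}T(gx,x)
\]
is a finite sum. It satisfies $\Tr_g(ST)=\Tr_g(TS)$ and vanishes on diagonal operators. We write $\Str_g$ for its graded version.

Let $\phi$ be a homomorphism from $Z$ to an abelian group. Choose a function $F$ on $\Omega$ with $F(zx)=F(x)+\phi(z)$, and view it as a diagonal operator. For a $\pi$-equivariant automorphism $B$ of $\Z[\Omega]$, define $\theta_g\in Z^{ab}$ by requiring, for all $\phi$, that
\begin{equation}\label{eq:theta}
\phi(\theta_g)=\Tr_g\big(B^{-1}[F,B]\big).
\end{equation}
The trace property shows that this is independent of $F$ and additive in $B$. It vanishes on trivial units. For a given $B$ it is nonzero for only finitely many conjugacy classes. The $\theta_g$ are the components of $\theta\colon\Wh(\pi)\to H_1(\pi;\Z[\pi\sm1])$.

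\begin{lemma}\label{lem:torsion}
Let $(C,\partial)$ be a finite based free $\Z\pi$-complex with a contraction $\Gamma$ and torsion $\tau$. Then $\phi(\theta_g(\tau))=\pm\Str_g(\Gamma[F,\partial])$, with a universal sign.
\end{lemma}
\begin{proof}
Two contractions differ by a commutator with $\partial$, and $[F,\partial]$ anticommutes with $\partial$. So the right side is independent of $\Gamma$, and we may assume $\Gamma^2=0$. Then $B=\partial+\Gamma\colon C_{odd}\to C_{even}$ represents $\tau$, and its inverse is also $\partial+\Gamma$. Hence \eqref{eq:theta} is the trace on $C_{odd}$ of $\Gamma[F,\partial]+\partial[F,\Gamma]$.

For the idempotent $e=\partial\Gamma$ we have $[F,e]=e[F,e]+[F,e]e$ and $e[F,e]e=0$, so $\Tr_g[F,e]=0$ in each degree. The trace of $\partial[F,\Gamma]$ on $C_{odd}$ is therefore minus that of $[F,\partial]\Gamma$ on $C_{odd}$. The latter equals the trace of $\Gamma[F,\partial]$ on $C_{even}$.
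\end{proof}

\subsection{The transformation formula}
Theorem~\ref{thm:B}(I) follows by applying $I$ to the next proposition. Its nonequivariant analogue is contained in \cite{NS}.

\begin{prop}
For a homotopy equivalence $f\colon N\to N'$ of closed oriented manifolds, $f^*\mathbf U'-\mathbf U=\pm\delta\PD\theta(\tau(f))$.
\end{prop}
\begin{proof}
We use Koszul signs, and write $\partial$ also for the differential of Hom complexes.

\emph{Step 1: a cocycle for $\mathbf U$.}
Take a fine ordered triangulation of $N$. Let $C=C_*(\wt N)$, with Alexander--Whitney diagonal $\Delta$. Let $C^\vee$ be the complex of finitely supported cochains, shifted by $d$. Then evaluation $\langle\,,\rangle\colon C^\vee\otimes C\to\Z[d]$ and the cap product $P\colon C^\vee\to C$ with $[\wt N]$ are chain maps of degree zero. For operators $S\colon C\to C^\vee$ and $T\colon C\to C$ we write $\langle S,T\rangle$ for the form $\langle\,,\rangle\circ(S\otimes T)$.

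Call an equivariant operator or form \emph{small} if it only relates simplices at distance much less than the injectivity radius. The map $P$ has a small homotopy inverse $Q$ and a small homotopy $E$ with $\partial E=PQ-1$. This is the dual cell proof of Poincar\'e duality: the subdivision maps and homotopies involved are given by acyclic carriers of arbitrarily small diameter.

A $\pi$-invariant form $b$ on $C\otimes C$, with $b(x,gy)=0$ for almost all $g$, defines the $\cP$-valued cochain $\sum_gb(x,gy)g$. Let $W$ be the standard free resolution for $\Z/2$. The natural equivariant Eilenberg--Zilber maps let us represent Borel cochains by equivariant forms on $W\otimes C\otimes C$, and they preserve smallness. If $b_0$ is the component of such a form on the generator of $W_0$, then
\[
(\rho b)(\sigma)=\sum_{g\neq1}b_0\big((1\otimes g)\Delta\sigma\big)\,g .
\]
In particular, $\rho$ kills small forms.

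The cup-$i$ products evaluated on $[\wt N]$ give a small equivariant cocycle $\Phi$ on $W\otimes C^\vee\otimes C^\vee$, with $\Phi_0=\langle1,P\rangle$. Put $U=\Phi\circ(1\otimes Q\otimes Q)$. This is a small cocycle, so it represents a multiple of the Thom class. For a vertex $v$ we have
\[
U_0(v\otimes[\wt N])=\langle Qv,[\wt N]\rangle=\pm1,
\]
because $PQ\simeq1$. So $(U,0)$ represents $\mathbf U$, up to a sign depending only on $d$.

\emph{Step 2: the difference.}
Triangulate $N'$ first, and then $N$, so that $f$ can be taken simplicial and weakly order-preserving. Then $fPf^*=P'$ and $\Phi\circ(1\otimes f^*\otimes f^*)=\Phi'$. Hence $f^*U'=\Phi\circ(1\otimes Q_1\otimes Q_1)$, where $Q_1=f^*Q'f$.

We have $fP(Q_1-Q)=\partial(E'f-fE)$, and $fP$ is a chain equivalence. So there are operators $K\colon C\to C^\vee$ and $J\colon C\to C'$, of degrees $1$ and $2$, such that
\begin{equation}\label{eq:KJ}
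\partial K=Q_1-Q,\qquad fL=E'f+\partial J,\qquad\text{where }L=E+PK .
\end{equation}
As in the construction of Steenrod squares, $K$ induces an equivariant homotopy between the two tensor squares. This gives a Borel cochain $V$ with
\[
\partial V=f^*U'-U,\qquad V_0=\langle K,PQ\rangle+\langle Q_1,PK\rangle .
\]
Thus $f^*\mathbf U'-\mathbf U=\pm\delta[\rho V]$.

We have $\partial\langle K,E\rangle=\langle Q_1-Q,E\rangle-\langle K,PQ-1\rangle$. Using this and then \eqref{eq:KJ}, we find that modulo coboundaries
\[
V_0\equiv\langle K,1\rangle-\langle Q,E\rangle+\langle Q_1,L\rangle
\equiv\langle K,1\rangle-\langle Q,E\rangle+f^*\langle Q',E'\rangle .
\]
The last two terms are killed by $\rho$. So $[\rho V]$ is the class of $\rho\langle K,1\rangle$.

\emph{Step 3: the Poincar\'e dual.}
For a 1-cochain $a$ on $\wt N$ put $\iota_a=(a\otimes1)\Delta\colon C\to C$. The dual of $\rho\langle K,1\rangle$ is an invariant locally finite 1-cycle $\sum_gc_g\,g$ on $\wt N$. By coassociativity, for finitely supported $a$,
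\[
a(c_g)=\pm\langle K\iota_a,g\rangle(\Delta[\wt N]).
\]
By the definition of $P$, the cycle $\Delta[\wt N]$ is the image under $P\otimes1$ of the coevaluation cycle $\sum_\sigma\pm\sigma^*\otimes\sigma$. So $a(c_g)$ is, up to a sign depending only on $d$, the supertrace of the finite rank operator $g^{-1}K\iota_aP$. This equals the supertrace of $g^{-1}PK\iota_a$.

Summing over orbits, a $Z(g)$-invariant cocycle $a$ takes the value $\pm\Str_g(PK\iota_a)$ on the finite cycle $c_g$ in $Z(g)\backslash\wt N$. Since $E$ is small, this is $\pm\Str_g(L\iota_a)$.

\emph{Step 4: the torsion.}
Put $G=Pf^*Q'$, so that $\partial E'=fG-1$ and $\partial L=Gf-1$. By \eqref{eq:KJ}, the mapping cone $C'\oplus C[1]$ has differential and contraction
\[
\partial_{c}=\begin{pmatrix}\partial&f\\0&-\partial\end{pmatrix},\qquad
\Gamma=\begin{pmatrix}-E'&-J\\G&L\end{pmatrix}.
\]
Given $\phi$, choose $F$ on the vertices of $\wt N'$ and pull it back to $\wt N$. Extend it to simplices by its value on the first vertex. Let $a'$ be the coboundary of $F$ on $\wt N'$, and let $a=f^*a'$. These cocycles represent $\phi$.

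The operator $F$ commutes with $f$, so $[F,\partial_c]=\operatorname{diag}(\iota_{a'},-\iota_a)$. As $E'$ is small, Lemma~\ref{lem:torsion} gives
\[
\pm\phi(\theta_g(\tau(f)))=-\Str_g(E'\iota_{a'})+\Str_g(L\iota_a)=\Str_g(L\iota_a).
\]
Comparing with Step 3, for all $g$ and $\phi$, proves the proposition.
\end{proof}

\section{Vanishing of the trace}\label{sec:alg}

\subsection{A congruence}
Fix any group $\pi$ and an automorphism $B$ as in Section~\ref{sec:trace}.

\begin{lemma}\label{lem:frob}
Let $g\neq1$, let $p$ be prime, and let $\phi\colon Z(g)\to\Z$ be a homomorphism with $p^k\mid\phi(g)$, where $k\geq1$. Then
\[
\phi(\theta_g)\equiv\sum_{[h]:\,h^p=g}\phi(\theta_h)\pmod{p^k},
\]
where the sum is over $Z(g)$-conjugacy classes of $p$-th roots of $g$.
\end{lemma}
\begin{proof}
Put $Z=Z(g)$. Let $\Omega_m(g)$ be the set of sequences $\mathbf x=(x_i)_{i\in\Z}$ in $\Omega$ with $x_{i+m}=gx_i$. The group $Z$ acts freely on it and commutes with the shift $\varrho$, and $\varrho^m=g$. Put
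\[
c_m(\mathbf x,\mathbf y)=\prod_{i\in\Z/m}B^{-1}(x_{i+1},y_i)\,B(y_i,x_i).
\]
We claim that for any $F\colon\Omega_m(g)\to\Z$ with $F(z\mathbf x)=F(\mathbf x)+\phi(z)$,
\begin{equation}\label{eq:paths}
\phi(\theta_g)=\sum_{(\mathbf x,\mathbf y)\in Z\backslash\Omega_m(g)^2}c_m(\mathbf x,\mathbf y)\big(F(\mathbf y)-F(\mathbf x)\big).
\end{equation}
The sum is finite. Since $g\neq1$, the sum of $c_m$ over $\mathbf y$ alone vanishes, and so does its sum over $\mathbf x$ alone. Hence the right side does not depend on $F$. If $F$ depends only on $x_0$, then summing over $y_1,\dots,y_{m-1}$ forces $x_1=\dots=x_m$, and we recover \eqref{eq:theta}. This proves the claim.

Now take $m=p^k$. If $\varrho^j\mathbf x=z\mathbf x$, then $g^j=z^m$, so $\phi(z)=j\phi(g)/m$. We can therefore choose $F$ to satisfy also $F(\varrho\mathbf x)=F(\mathbf x)+\phi(g)/m$. The summands in \eqref{eq:paths} are then invariant under the action of $\Z/m$ by shifts, and free orbits contribute $0$ modulo $m$.

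The remaining pairs satisfy $\varrho^{m/p}(\mathbf x,\mathbf y)=h(\mathbf x,\mathbf y)$ for a unique $h$, and $h^p=g$. They form the disjoint union over $[h]$ of the sets $Z(h)\backslash\Omega_{m/p}(h)^2$. On an orbit of size $p^j$ the factors of $c_m$ are $p^j$-periodic. So for some integer $c$ we have $c_m=c^{p^{k-j}}$ and $c_{m/p}=c^{p^{k-j-1}}$, and these agree modulo $p^{k-j}$. We may thus replace $c_m$ by $c_{m/p}$ modulo $p^k$. Applying \eqref{eq:paths} to each $h$ finishes the proof.
\end{proof}

\subsection{The vanishing theorem}
\begin{theorem}\label{thm:van}
Let $\pi$ be any group and $H$ a cyclic subgroup, possibly trivial. For all $\tau\in\Wh(\pi)$ and $\xi\in H^1(\pi;\Z[\pi/H])$, we have
\[
\xi\cap\theta(\tau)=0\quad\text{in}\quad H_0\big(\pi;\Z[\pi/H]\otimes\Z[\pi\sm1]\big).
\]
\end{theorem}
\begin{proof}
Represent $\xi$ by a crossed homomorphism. For $Y\subset\pi/H$, let $\epsilon_Y$ denote the sum of the coefficients over $Y$. The target is free abelian on pairs consisting of a class $[g]\neq1$ and a $Z(g)$-orbit $O\subset\pi/H$. The corresponding coefficient of $\xi\cap\theta(\tau)$ is $\pm\phi(\theta_g)$, where $\phi=\epsilon_O\circ\xi\colon Z(g)\to\Z$. We must show that $\phi(\theta_g)=0$.

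Suppose first that $g$ has finite order, and choose a prime $p$ dividing the order. Then $\phi(g)=0$, so the congruence of Lemma~\ref{lem:frob} is an equality. If $\phi(\theta_g)\neq0$, then $\phi(\theta_h)\neq0$ for some $p$-th root $h$, whose order is $p$ times larger. Iterating contradicts the fact that $\theta$ is supported on finitely many conjugacy classes.

Now let $g$ have infinite order. After conjugating $H$ we may assume that $O$ contains the coset $o=H$. All $\langle g\rangle$-orbits $\omega\subset O$ have the same length $\ell\leq\infty$. For $z\in Z(g)$ we have
\begin{equation}\label{eq:comm}
(z-1)\xi(g)=(g-1)\xi(z),
\end{equation}
so $e=\epsilon_\omega\xi(g)$ is the same for all $\omega\subset O$.

\emph{Case $e=0$.}
Subtracting a coboundary supported in $O$, which does not change $\phi$, we may assume $\xi(g)|_O=0$. By \eqref{eq:comm}, each $\xi(z)|_O$ is then $g$-invariant. If $\ell=\infty$, this gives $\phi=0$.

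Otherwise $g^\ell\in H\cong\Z$. Let $p$ be any prime such that $g^\ell$ is not a $p$-th power in $H$, and let $h^p=g$. Then $h^\ell$ acts on $O$ with all orbits of length $p$, since a fixed point would give a $p$-th root of $g^\ell$ in $H$. As $\xi(g^\ell)|_O=0$, the element $\xi(h^\ell)$ has sum zero on each of these orbits.

After subtracting another coboundary we have $\xi(h^\ell)|_O=0$. Then $\xi(z)|_O$ is $h^\ell$-invariant for all $z\in Z(h)$, so $\phi(Z(h))\subset p\Z$. Since $\phi(g)=0$, Lemma~\ref{lem:frob} shows that $p\mid\phi(\theta_g)$. This holds for almost all $p$, so $\phi(\theta_g)=0$.

\emph{Case $e\neq0$.}
Put $\nu(g)=\sum_\omega|\epsilon_\omega\xi(g)|$, now summing over all $\langle g\rangle$-orbits in $\pi/H$. This is a conjugacy invariant, and $\nu:=\nu(g)>0$.

For a prime $p$, an orbit $\omega$ either splits into $p$ orbits of $g^p$ or remains a single orbit. In the first case $\xi(g^p)$ has sum $\epsilon_\omega\xi(g)$ on each piece, and in the second it has sum $p\,\epsilon_\omega\xi(g)$. So $\nu(g^p)=p\nu$. The elements $g^p$ are therefore pairwise nonconjugate, and $\theta_{g^p}=0$ for almost all $p$.

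We claim that for large $p$, the only $p$-th root of $g^p$ is $g$. Granting this, $Z(g^p)=Z(g)$. Lemma~\ref{lem:frob} applied to $g^p$ gives $\phi(\theta_g)\equiv\phi(\theta_{g^p})=0\pmod p$ for almost all $p$, and we are done.

To prove the claim, put $Z_p=Z(g^p)$ and $H_p=H\cap Z_p$. By \eqref{eq:comm} for $g^p$, the element $\xi(g^p)$ has the same sum on all $g^p$-orbits in $Z_po$. This sum is $e$ if $\ell=\infty$, and it is $pe$ if $\ell$ is finite and prime to $p$. So there are at most $p\nu$ such orbits in the first case and at most $\nu$ in the second.

Let $h^p=g^p$. We bound the index of $\langle g\rangle$ in $\langle g,h\rangle\leq Z_p$, independently of $p$ and $h$.
\begin{itemize}
\item If $\ell<\infty$, then $[Z_p:H_p]\leq\nu\ell$. So $[Z_p:\langle g\rangle]\leq\nu\ell\,[H:\langle g^\ell\rangle]$.
\item If $\ell=\infty$, then $Z_p/\langle g^p\rangle$ contains $H_p$ with index at most $p\nu$. When $H_p$ is finite, it follows that $[Z_p:\langle g\rangle]\leq\nu|H_{tors}|$.
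\item If $\ell=\infty$ and $H_p$ is infinite, then $Z_p/\langle g^p\rangle$ is virtually infinite cyclic. Its maximal finite normal subgroup has order at most $p\nu$ and quotient $\Z$ or $D_\infty$. For odd $p$ this subgroup contains the images of $g$ and $h$, so $[\langle g,h\rangle:\langle g\rangle]\leq\nu$.
\end{itemize}
For $p$ beyond this bound, $h^n=g^j$ for some $0<n<p$ and some $j$. Taking $p$-th powers gives $j=n$. Since $n$ is prime to $p$, we get $h=g$.
\end{proof}

\subsection{Finite groups}
The next lemma is an application of Oliver's integral logarithm \cite{Oliver}.

\begin{lemma}\label{lem:finite}
If $\pi$ is finite and $\tau=-\bar\tau$ in $\Wh(\pi)$, then $\theta(\tau)=0$.
\end{lemma}
\begin{proof}
By Wall's theorems, $\Wh(\pi)/SK_1(\Z\pi)$ is torsion free with trivial involution \cite[Ch.~7]{Oliver}. So $\tau\in SK_1(\Z\pi)$. It suffices to show, for every $p$, that the unreduced trace to $H_1(\pi;\Z_p\pi)$ vanishes on $SK_1(\Z_p\pi)$. This trace is natural for group homomorphisms, and $SK_1(\Z_p\pi)$ is generated by induction from $p$-elementary subgroups \cite[Ch.~12]{Oliver}. So we may assume $\pi=C\times P$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$.

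An element of $SK_1$ is represented by a unit $1-x$, where $x=\sum c_ig_i$ lies in the kernel of $\Z_p\pi\to\Z_pC$ and so is topologically nilpotent. Expand the trace and the logarithm of $1-x$ in powers of $x$. Consider a primitive cyclic word in the indices $i$, with products $c$ and $g$. Its $n$-th power contributes $-c^n\,g^n\otimes g$ to the trace, and $-\frac1nc^n[g^n]$ to $\log(1-x)\in HH_0(\mathbb Q_p\pi)$.

Put $\psi(g\otimes z)=g^p\otimes z$, $\psi[g]=[g^p]$ and $\beta[g]=g\otimes g$. Since $(c^n-c^{n/p})/n\in\Z_p$ whenever $p\mid n$, comparing terms of each word length gives
\[
(1-\psi)\operatorname{tr}(1-x)=\beta\big((1-\tfrac1p\psi)\log(1-x)\big).
\]
The logarithm vanishes on $SK_1$. So the trace is fixed by $\psi$, and is therefore supported on $C$. This summand injects into $H_1(\pi^{ab};\Z_p\pi^{ab})$, and the trace vanishes there because $SK_1(\Z_p\pi^{ab})=0$.
\end{proof}

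\section{Knotted circles and arcs}\label{sec:end}

\subsection{Circles}
\begin{proof}[Proof of Theorem~\ref{thm:B}(II) and (III)]
First let $N$ be closed, and put $H=\langle s\rangle$. A class in $\pi_{d-2}\cL$ gives a map $S^{d-2}\times S^1\to N$ that lifts to $H\backslash\wt N$. It therefore defines an element
\[
\xi\in H_{d-1}(N;\Z[\pi/H])\cong H^1(\pi;\Z[\pi/H]).
\]
By part (I), the value of $f^*\kappa'-\kappa$ on this class is, up to sign, the image of $\xi\cap\theta(\tau)\in\Z[\pi\sm1]_H$ in $A_s$. It is zero by Theorem~\ref{thm:van}. Since $rel_s$ is the preimage of $\kappa(\pi_{d-2}\cL)$ in $\Z[\pi\sm1]$, this proves (II).

For (III), by Section~\ref{sec:class} it is enough to show that $\theta(\tau)=0$. This is clear if $f$ is simple. If $d$ is even, duality gives $\tau=-\bar\tau$ \cite{Milnor}, so $\theta(\tau)$ dies in every finite quotient of $\pi$ by Lemma~\ref{lem:finite}. For finite or finitely generated abelian $\pi$, the finite quotients detect $H_1(\pi;\Z[\pi\sm1])$.

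If $N$ has boundary, pass to the double $DN$. The Dax class of $N$ is obtained from that of $DN$ by restricting it and applying the map of coefficients induced by the fold $DN\to N$. The doubled map $Df$ is a homotopy equivalence. By the sum and duality formulae, $\tau(Df)$ is the sum of the images of $\tau$ and $\pm\bar\tau$ from the two halves, so it vanishes if $\tau$ does. Both statements now follow from the closed case.
\end{proof}

\subsection{Arcs}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $\cE_X\subset\cL_X$ be the components of $u$ among embedded arcs and among all paths with the given endpoints. Form $M=DX\,\#\,(S^1\times S^{d-1})$, taking the connected sum in the mirror copy of $X$. Close up $u$ by an embedded arc $v$ in that half, running once over the handle. If $s=u\cdot v$, then $\Pi:=\pi_1M=\pi_1(DX)*\langle s\rangle$.

Under $g\mapsto g^{-1}s^{-1}$, the elements of $\pi\sm1\subset\Pi$ have distinct infinite orbits, none of which contains $1$. So $A_s$ has a canonical retraction onto $\Z[\pi\sm1]$. Pull back the relative Dax class of $M$ along the closing-up map, and apply this retraction. We obtain a class
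\[
\kappa_X\in H^{d-2}(\cL_X,\cE_X;\Z[\pi\sm1])
\]
that counts double points of arcs. By \cite[\S3]{K}, it induces an isomorphism on $\pi_{d-2}(\cL_X,\cE_X)$, and it restricts to $\pm\dax_u$ on $\pi_{d-2}\cL_X=\pi_{d-1}X$. As in Section~\ref{sec:class}, its image in $H^{d-2}(\cL_X;\Z[\pi\sm1])$ determines \eqref{eq:arcs}.

The mirror copy of $f$ has degree one and is onto on $\pi_1$. By Hopf's theorem \cite{Epstein}, after a homotopy in the interior it is a diffeomorphism over some ball. Hence $f$ extends to a homotopy equivalence $\hat f=Df\,\#\,\mathrm{id}\colon M\to M'$, which is simple if $f$ is. Choose $v'\simeq\hat f\circ v$, and put $\vartheta=\PD\theta(\tau(\hat f))$.

By Theorem~\ref{thm:B}(I), the absolute class $\eta=f^*\kappa_{X'}-\kappa_X$ is obtained from the pullback of $\vartheta$ to $\cL_X\times S^1$. The evaluation map factors through $\wt X$ with one arc attached, and this arc does not affect $H^{d-1}$. So $\eta$ vanishes if $\vartheta$ vanishes on $\wt X$. Likewise, $\eta$ vanishes on every finite complex mapping to $\cL_X$ if $\vartheta$ vanishes on all finite subcomplexes of $\wt X$.

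By Theorem~\ref{thm:van} with $H=1$, the class $\vartheta$ is zero on $H_{d-1}(\wt M)\cong H^1(\Pi;\Z\Pi)$. Its pullbacks to $\wt M$ and $\wt X$ therefore lie in the $\Ext$ terms of the universal coefficient sequences. If $H_{d-2}(\wt X)$ is free, then $\eta=0$ and the extensions are isomorphic. The same holds if $f$ is simple, since then $\vartheta=0$.

In general, $H_{d-2}(\wt M)\cong H^2_c(\wt M)$ is torsion free. Indeed, a compactly supported 1-cocycle mod $n$ is the coboundary of a function, and lifting its values to $\{0,\dots,n-1\}$ gives a compactly supported integral cocycle. So the relevant Bocksteins vanish. Every finitely generated subgroup of $H_{d-2}(\wt M)$ is thus free, and $\vartheta$ vanishes on every finite complex mapping to $\wt M$. Hence $\eta$ vanishes on every finite complex mapping to $\cL_X$.

Applying this to $S^{d-2}$ proves (I). For a finitely generated subgroup $G\leq\pi_{d-2}X$, choose a finite $(d-4)$-connected complex $Y$ with a map $Y\to\cL_X$ that identifies $\pi_{d-3}Y$ with $G$. The restriction of \eqref{eq:arcs} to $G$ is determined by the pullback of $\kappa_X$ to $Y$. This proves the rest of (II).
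\end{proof}

\begin{remark}\label{rem:free}
The group $H_{d-2}(\wt X)$ is a retract of $H^2(DX;\Z G)$, where $G=\pi_1DX$. The latter is an extension of a countable subgroup of a product of copies of $\Z$ by $H^2(G;\Z G)$. So it is free if $H^2(G;\Z G)$ is, and this holds when $G$ is semistable at infinity \cite{GM}. Finally, $G$ is a finite graph of copies of $\pi$ with finitely generated edge groups, so it is semistable at infinity whenever $\pi$ is \cite{MT}.
\end{remark}

\end{document}
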